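\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\Rey}{\operatorname{Re}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Type I stationary Navier--Stokes flows]{Type I Weak Solutions of the Five-Dimensional Stationary Navier--Stokes Equations Are Smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

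\begin{document}

\begin{abstract}
We show that an $H^1$ weak solution of the five-dimensional stationary Navier--Stokes equations is smooth in an open set if
\[
 \liminf_{r\downarrow0}r^{-2}\int_{B_r(x)}|u|^3\,dy<\infty
 \qquad\text{or}\qquad
 r^{-1}\int_{B_r(x)}|\nabla u|^2\,dy=O(\log^2 r)
\]
at each point $x$ of that set. We assume no smallness, no uniformity in $x$, no local energy inequality, and nothing about the singular set. More precisely, the singular set of any weak solution is the closure of the set where a Wiener-type integral of the local Reynolds number converges. The proof combines a square function with a stopping-time argument to cover the possible singularities by balls of small total energy flux. This carries the maximum principle for the head pressure across the singular set.

We also prove that, in every dimension $n\ge5$, an isolated singularity with $u=o(|x|^{-(n-1)/3})$ is removable. In $\R^5\setminus\{0\}$ we obtain a rigidity theorem whose hypotheses are supercritical both at the origin and at infinity.
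\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the steady Navier--Stokes system
\begin{equation}\label{eq:NS}
 -\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \diver u=0
 \qquad\text{in an open set }G\subset\R^n,
\end{equation}
where $n=5$ unless stated otherwise. In that dimension the Dirichlet integral scales as it does for three-dimensional unsteady flow. The dimensionless quantities are
\[
 E_5(x,r)=\frac1r\int_{B_r(x)}|\nabla u|^2,\qquad
 C_5(x,r)=\frac1{r^2}\int_{B_r(x)}|u|^3,\qquad
 \Rey(x,r)=C_5(x,r)^{1/3}.
\]
The last one is a local Reynolds number. A solution is of \emph{Type I} at $x$ if these quantities stay bounded as $r\downarrow0$.

A \emph{weak solution} is a pair $u\in H^1_{\rm loc}(G)$, $p\in L^1_{\rm loc}(G)$ solving \eqref{eq:NS} in distributions. We write $\Sing(u)$ for the complement in $G$ of the largest open set on which $u$ is smooth. The head pressure and the vorticity are
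\[
 H=\frac{|u|^2}2+p,\qquad \Omega_{ij}=\partial_iu_j-\partial_ju_i,
 \qquad |\Omega|^2=\sum_{i<j}\Omega_{ij}^2 .
\]
For $n=5$ one has $H\in W^{1,5/4}_{\rm loc}\subset L^{5/3}_{\rm loc}$ (Lemma \ref{lem:pressure}). Hence the energy defect
\begin{equation}\label{eq:defect}
 \cD(\phi)=\int\Bigl(-|\nabla u|^2\phi+\frac{|u|^2}2\Delta\phi+Hu\cdot\nabla\phi\Bigr),
 \qquad\phi\in C_c^\infty(G),
\end{equation}
is well defined. The solution is \emph{suitable} if $\cD(\phi)\ge0$ whenever $\phi\ge0$.

\subsection{Regularity criteria without smallness}

Weak solutions are smooth for $n\le4$; the case $n=4$ is due to Gerhardt \cite{Ge}. For $n=5$, Struwe \cite{St88} proved the counterpart of the theorem of Caffarelli--Kohn--Nirenberg \cite{CKN}: a suitable weak solution is regular at $x$ if
\begin{equation}\label{eq:Struwe}
 \limsup_{r\downarrow0}E_5(x,r)<\eps_0 .
\end{equation}
Criteria requiring smallness at only one scale were given by Cui \cite{Cui} and Li--Yu \cite{LiYu}.

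Frehse--R\r{u}\v{z}i\v{c}ka \cite{FR94a,FR94b} and Struwe \cite{St95} constructed regular solutions for large forces by means of the maximum principle for $H$. See Li--Yang \cite{LY} and Wang--Yang \cite{WY} for higher dimensions. The maximum principle is not known for an arbitrary weak solution. Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR98} obtained regularity under extra integrability, which in dimension five is $u\in L^4$.

Chen--Wang--Wang--Yang--Yu \cite{CWWYY} recently replaced smallness in \eqref{eq:Struwe} by boundedness, for suitable solutions that are already known to be smooth in a punctured neighborhood of $x$. They note in \cite[Remark 1.2]{CWWYY} that the removal of smallness is unknown in general. Our main theorem does this on open sets, with neither suitability nor any prior information on the singular set. Define
\[
 \cT=\Bigl\{x\in G:\ \int_0\frac{dr}{r\,(1+\Rey(x,r))}<\infty\Bigr\},
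\]
where the integral is taken over a small interval $(0,r_0)$.

\begin{Thm}\label{thm:main}
Let $(u,p)$ be a weak solution in $G\subset\R^5$. Then $\Sing(u)$ is the closure of $\cT$ in $G$. In particular, $(u,p)$ is smooth in $G$ if every $x\in G$ satisfies at least one of the conditions
\begin{align}
 &\liminf_{r\downarrow0}C_5(x,r)<\infty,\label{eq:condC}\\
 &\limsup_{r\downarrow0}\frac{E_5(x,r)}{\log^2r}<\infty.\label{eq:condE}
\end{align}
\end{Thm}

Thus a weak solution that is of Type I at every point has no singularities. Near any singular point there are points at which the Reynolds number tends to infinity and is not $O(|\log r|)$.

\begin{Rem}
A Type I bound that is uniform in the center implies $u\in L^4_{\rm loc}$ (see \eqref{eq:L4}), so that case is essentially contained in \cite{FR98}. The pointwise conditions give no extra integrability by themselves. For example, take a nonzero solenoidal $V\in C_c^\infty(B_1)$, $d_j=2^{-j}$ and $\rho_j=2^{-2^j}$. The field
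\[
 \sum_{j\ge2}d_j^{1/2}\rho_j^{-3/2}\,V\Bigl(\frac{x-d_je_1}{\rho_j}\Bigr)
\]
lies in $H^1(\R^5)$ and is of Type I at every point. It lies in no $L^q$ with $q>10/3$, and its gradient lies in no $L^q$ with $q>2$.
\end{Rem}

\begin{Rem}
We do not prove that $\cT$ is always empty. The regularity of all suitable weak solutions therefore remains open. Nor do we exclude that a Type I point is a limit of points of $\cT$. To conclude regularity at $x$, Theorem \ref{thm:main} needs its hypothesis at all points near $x$.
\end{Rem}

Theorem \ref{thm:main} follows from a more flexible statement, which permits power growth on thin sets. Call $Z\subset G$ \emph{flux-null} if for every $\eps>0$ there are countably many balls $B_{r_i}(x_i)\Subset G$ with
\begin{equation}\label{eq:fluxnull}
 Z\subset\bigcup_iB_{r_i/2}(x_i),\qquad \sum_ir_i\bigl(1+C_5(x_i,r_i)\bigr)<\eps .
\end{equation}
Subsets and countable unions of flux-null sets are flux-null.

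\begin{Thm}\label{thm:thin}
A weak solution in $G\subset\R^5$ is smooth if $\cT$ is flux-null. This is the case if either
\begin{enumerate}
\item[(i)] $\cT$ is countable and $\liminf_{r\downarrow0}rC_5(x,r)=0$ for every $x\in\cT$, or
\item[(ii)] $\mathcal H^d(\cT)=0$ for some $d\in(0,1]$ and $\limsup_{r\downarrow0}r^{1-d}C_5(x,r)<\infty$ for every $x\in\cT$.
\end{enumerate}
\end{Thm}

\subsection{Isolated singularities and rigidity beyond the critical scale}

Kim--Kozono \cite{KK} removed isolated singularities with $u=o(|x|^{-1})$. \v{S}ver\'ak \cite{Sv} excluded nonzero $(-1)$-homogeneous solutions for $n\ge4$. Bang--Gui--Liu--Wang--Xie \cite{BGLWX} proved rigidity and removability under the bound $|u|\le C|x|^{-1}$; see \cite{GLWX} for transverse bounds. In \cite{CWWYY} the pointwise bound is replaced, for $n=5$, by a bound on $C_5(0,r)$. All these conditions are scale invariant. The next theorem goes beyond scaling by a power.

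\begin{Thm}\label{thm:isolated}
Let $n\ge5$, and let $(u,p)$ be a smooth solution in $B_1\setminus\{0\}\subset\R^n$. It extends smoothly to $B_1$ if either
\begin{enumerate}
\item[(i)] $\displaystyle\liminf_{r\downarrow0}\frac1r\int_{B_{2r}\setminus B_r}|u|^3=0$, or
\item[(ii)] $H$ is bounded above near the origin and $\displaystyle\liminf_{r\downarrow0}r^{2n-2}\fint_{\partial B_r}\Bigl(u\cdot\frac x{|x|}\Bigr)^2=0$.
\end{enumerate}
In particular, the singularity is removable if $u=o(|x|^{-(n-1)/3})$.
\end{Thm}

The exponent in (ii) is optimal, since the source $u=x/|x|^n$ has $H=0$. We do not know whether the exponent in (i) is optimal. Our last result contains \cite[Theorem 1.4]{CWWYY}.

\begin{Thm}\label{thm:rigidity}
Let $(u,p)$ be a smooth solution in $\R^5\setminus\{0\}$ such that
\[
 \liminf_{r\downarrow0}rC_5(0,r)=0,\qquad C_5(0,r)=o\bigl((\log r)^{3/2}\bigr)\quad\text{as }r\to\infty .
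\]
Then $u=0$ and $p$ is constant.
\end{Thm}

We use the following known criterion. It is \cite[Theorem 1.1]{Cui} in the form recorded in \cite[Proposition 1.7]{CWWYY}.

\begin{Prop}\label{prop:eps}
There is $\eps_*>0$ such that a suitable weak solution in $B_r(x)\subset\R^5$ with $C_5(x,r)<\eps_*$ is smooth in $B_{r/2}(x)$.
\end{Prop}

The proof of Theorem \ref{thm:thin} is a chain of four propositions. In each of them $(u,p)$ is a weak solution in $G$, and for $n=5$ we put
\[
 \Sigma=\Bigl\{x\in G:\ \liminf_{r\downarrow0}\Rey(x,r)>0\Bigr\}.
\]

\begin{Prop}\label{prop:null}
The set $\Sigma\setminus\cT$ is flux-null.
\end{Prop}

\begin{Prop}\label{prop:energy}
If $\Sigma$ is flux-null, then $\cD=0$.
\end{Prop}

\begin{Prop}\label{prop:head}
If $\Sing(u)$ is flux-null, then $H$ is locally bounded above. If $B_1\Subset G$, then
\begin{equation}\label{eq:moser}
 \|H_+\|_{L^\infty(B_{1/2})}\le C\bigl(1+\|u\|_{L^3(B_1)}\bigr)^9\|H_+\|_{L^{5/3}(B_1)} .
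\end{equation}
\end{Prop}

\begin{Prop}\label{prop:smooth}
Let $n\ge5$. If $H$ is locally bounded above, then $(u,p)$ is smooth.
\end{Prop}

Proposition \ref{prop:smooth} is a version of the Frehse--R\r{u}\v{z}i\v{c}ka criterion \cite{FR94a,FR94b}. We prove it because the estimates in its proof are needed for Theorems \ref{thm:isolated} and \ref{thm:rigidity}.

\subsection{Main ideas}

\noindent\textbf{1. Renormalization with linear growth.}
A smooth solution satisfies
\begin{equation}\label{eq:head}
 \Delta H-u\cdot\nabla H=|\Omega|^2 .
\end{equation}
In dimension five, the arguments of \cite{BGLWX,CWWYY} use the flux of $H_+^{3/2}$, which is scale invariant. We first use convex functions of $H$ with linear growth. Their flux out of a ball is at most $Cr(1+C_5)$, and the factor $r$ allows us to sum over a covering. Higher powers enter only after the singular set has been crossed. This avoids the commutator described in \cite[Remark 2.5]{CWWYY}.

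\medskip
\noindent\textbf{2. A square function pays for the flux.}
An affine field has a Reynolds number that decays with the radius. So at a scale where $\Rey$ fails to decay, $u$ is far from affine. Such a ball contributes about $r\Rey^2$ to Dorronsoro's square function \cite{Do}, whose sum over all positions and scales is finite. The flux out of the ball is at most about $r\Rey^3$. Averaging over coverings with weights $1/\Rey$ therefore produces a covering of small flux. This is the origin of the integral defining $\cT$.

\medskip
\noindent\textbf{3. Suitability is a consequence.}
The defect $\cD$ can be rewritten in terms of $u-A$ for any affine solenoidal field $A$. The same square function then controls $\cD$ outside $\Sigma$, where no regularity is known in advance. Coverings of singular sets have been used before to prove energy equalities; see Leslie--Shvydkoy \cite{LS}.

\medskip
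Section \ref{sec:cover} builds the coverings, and Section \ref{sec:energy} applies them to the energy and the head pressure. Section \ref{sec:smooth} treats solutions whose head pressure is bounded above. The theorems are proved in Sections \ref{sec:main}--\ref{sec:rigidity}. The appendix records the pressure estimates.

\section{Preliminaries and the covering mechanism}\label{sec:cover}

In this section and the next, $n=5$. We often rescale a ball $B_r(x)$ to $B_1$ by passing to $ru(x+r\,\cdot)$ and $r^2p(x+r\,\cdot)$. The Hardy--Littlewood maximal operator is denoted by $\cM$.

\subsection{Dyadic cubes and the flux estimate}

\begin{Lem}\label{lem:flux}
If $B_r(x)\Subset G$, there is a constant $c$ such that
\[
 \int_{B_{r/2}(x)}\bigl(|u|^2+|H-c|\bigr)\bigl(r^{-2}+r^{-1}|u|\bigr)\le Cr\bigl(1+C_5(x,r)\bigr).
\]
\end{Lem}

\begin{proof}
Rescale to $B_1$ and put $R=\|u\|_{L^3(B_1)}$. Lemma \ref{lem:pressure} gives $c$ with $\|H-c\|_{L^{3/2}(B_{1/2})}\le C(R+R^2)$. By H\"older's inequality the integral is at most $C(R+R^2)(1+R)$.
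\end{proof}

Let $Q$ be a half-open dyadic cube with center $x_Q$ and side $\ell_Q\le1$. Put
\[
 r_Q=4\ell_Q,\qquad B_Q=B_{r_Q}(x_Q),\qquad R_Q=\Rey(x_Q,r_Q).
\]
When these quantities refer to $u$, we consider only cubes with $B_Q\Subset G$. We have $\frac32Q\subset\frac12B_Q$, and $B_{Q'}\subset B_Q$ if $Q'\subset Q$. Moreover $B_{2\ell_Q}(x)\subset B_Q\subset B_{6\ell_Q}(x)$ for $x\in Q$.

Let $Q_j(x)$ be the cube of side $2^{-j}$ containing $x$, and write $R_j(x)=R_{Q_j(x)}$. The last inclusions give
\begin{equation}\label{eq:dyadic}
 x\in\Sigma\iff\liminf_{j\to\infty}R_j(x)>0,\qquad
 x\notin\cT\iff\sum_j\frac1{1+R_j(x)}=\infty .
\end{equation}
A set is flux-null if and only if it has coverings by dyadic cubes for which $\sum r_Q(1+R_Q^3)$ is arbitrarily small. Indeed, $Q\subset\frac12B_Q$. Conversely, $B_{r/2}(x)$ is covered by a bounded number of cubes with $r/32<\ell_Q\le r/16$ and $B_Q\subset B_r(x)$.

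The following partition of unity is due to Harvey--Polking \cite{HP}.

\begin{Lem}\label{lem:partition}
Given finitely many distinct dyadic cubes, there are functions $0\le\phi_Q\in C_c^\infty(\frac32Q)$ such that $\sum\phi_Q\le1$, with equality on $\bigcup\frac54Q$, and $|\nabla^k\phi_Q|\le Cr_Q^{-k}$ for $k\le2$.
\end{Lem}

\begin{proof}
List the cubes in order of nonincreasing side $\ell_i$. Let $\psi_i$ be a standard cutoff between $\frac54Q_i$ and $\frac32Q_i$, and put $\phi_i=\psi_i\prod_{j<i}(1-\psi_j)$. Then $\sum\phi_i=1-\prod(1-\psi_i)$. A point belongs to boundedly many cubes $\frac32Q_j$ of each size. Hence $\sum_{j\le i}|\nabla^k\psi_j|\le C\ell_i^{-k}$ for $k=1,2$, and the product rule gives the bounds.
\end{proof}

If a compact set is covered by countably many cubes $Q$, it is covered by the interiors of finitely many of the cubes $\frac54Q$. We always apply Lemma \ref{lem:partition} to such a finite subfamily.

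\subsection{Affine approximation and stopping cubes}

Fix a radial mollifier $\varrho\ge0$ supported in $B_1$. Let $A_Qv$ be the first-order Taylor polynomial of $v*\varrho_{\ell_Q}$ at $x_Q$. The operator $A_Q$ fixes affine fields and preserves the condition $\diver v=0$. It satisfies
\begin{equation}\label{eq:affine}
 \|A_Qv\|_{L^\infty(B_Q)}\le C\fint_{B_Q}|v| .
\end{equation}
Set $b_Q=r_Q^{-2/3}\|u-A_Qu\|_{L^3(B_Q)}$. The next lemma is a case of Dorronsoro's theorem \cite{Do}.

\begin{Lem}\label{lem:square}
For every compact $K\subset G$, we have $\sum_{B_Q\subset K}r_Qb_Q^2<\infty$.
\end{Lem}

\begin{proof}
Let $v\in H^1(\R^5)$ agree with $u$ on $K$. Put $a_Q(f)=r_Q^{-1/6}\|f-A_Qf\|_{L^3(B_Q)}$, so that $r_Qb_Q^2=a_Q(v)^2$. The Sobolev--Poincar\'e and Gagliardo--Nirenberg inequalities, with \eqref{eq:affine}, give
\[
 a_Q(f)\le Cr_Q\|\nabla^2f\|,\qquad
 a_Q(f)\le C\bigl(r_Q^{-1}\|f\|\bigr)^{1/6}\bigl(\|\nabla f\|+r_Q^{-1}\|f\|\bigr)^{5/6},
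\]
where the norms are in $L^2(B_Q)$.

Write $v=\sum_{k\in\mathbb Z}v_k$, where $\widehat v_k$ is the restriction of $\widehat v$ to $2^k\le|\xi|<2^{k+1}$. For cubes of side $2^{-j}$, use the first bound if $k\le j$ and the second if $k>j$. The balls $B_Q$ of one size have bounded overlap, so H\"older's inequality yields
\[
 \Bigl(\sum_{\ell_Q=2^{-j}}a_Q(v_k)^2\Bigr)^{1/2}\le C2^{-|k-j|/6}\|\nabla v_k\|_{L^2(\R^5)} .
\]
Minkowski's inequality and Young's inequality for sequences now give $\sum_Qa_Q(v)^2\le C\|\nabla v\|_{L^2}^2$.
\end{proof}

\begin{Lem}\label{lem:stop}
Let $\cQ$ be a family of dyadic cubes of side at most one. Let $w_Q>0$ and $e_Q\ge0$ satisfy $\sum_{Q\in\cQ}w_Qe_Q<\infty$. Suppose that $\sum_{x\in Q\in\cQ}w_Q=\infty$ for every $x\in Z$. Then for every $\eps>0$ there is a disjoint subfamily $\cC$ covering $Z$, with sides less than $\eps$ and $\sum_{Q\in\cC}e_Q<\eps$.
\end{Lem}

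\begin{proof}
Discard all cubes above a small size. We may then assume that all sides are less than $\eps$ and that $\sum w_Qe_Q<\eps$. The divergence at points of $Z$ is unaffected.

Let $s_Q$ be the sum of $w_{Q'}$ over the remaining cubes $Q'\supsetneq Q$, and let $I_Q=[s_Q,s_Q+w_Q)$. Strictly nested cubes have disjoint intervals. For $x\in Z$, the intervals of the cubes containing $x$ tile $[0,\infty)$. Thus $\cC_t=\{Q:t\in I_Q\}$ is a disjoint covering of $Z$ for every $t\ge0$. Finally,
\[
 \int_0^1\sum_{Q\in\cC_t}e_Q\,dt\le\sum_Qw_Qe_Q<\eps ,
\]
so some $\cC_t$ has the required property.
\end{proof}

\subsection{Coverings of small flux: proof of Proposition \ref{prop:null}}

\begin{proof}[Proof of Proposition \ref{prop:null}]
Let $Q'\subset Q$ with $\ell_{Q'}=\theta\ell_Q$ and $\theta=2^{-m}$. Splitting $u=A_Qu+(u-A_Qu)$ and using \eqref{eq:affine}, we get
\[
 R_{Q'}\le C_1\theta R_Q+\theta^{-2/3}b_Q .
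\]
Fix $m\ge1$ with $C_1\theta\le1/4$. Call $Q$ \emph{active} if $b_Q\ge\frac14\theta^{2/3}R_Q$. If $Q_j(x)$ is not active, then $R_{j+m}(x)\le\frac12R_j(x)$.

Fix a compact $K\subset G$ and $\delta>0$. It suffices to show that
\[
 Z=\Bigl\{x\in\operatorname{int}K\setminus\cT:\ \liminf_{j\to\infty}R_j(x)>\delta\Bigr\}
\]
is flux-null. Let $\cQ$ consist of the active cubes with $B_Q\subset K$ and $R_Q\ge\delta$. Put
\[
 w_Q=1/R_Q,\qquad e_Q=r_Q(1+R_Q^3).
\]
For $Q\in\cQ$ we have $w_Qe_Q\le C_\delta r_QR_Q^2\le C_\delta r_Qb_Q^2$. Thus $\sum w_Qe_Q<\infty$ by Lemma \ref{lem:square}.

Let $x\in Z$. Choose $j_0$ such that $R_j=R_j(x)\ge\delta$ and $B_{Q_j(x)}\subset K$ for $j\ge j_0$. For each such $j$ there is a least $k\ge0$ for which $Q_{j+km}(x)$ is active, since otherwise $R_{j+km}\to0$. For this $k$ we have $1/R_j\le2^{-k}/R_{j+km}$. The pair $(j+km,k)$ determines $j$, so
\[
 \sum_{j\ge j_0}\frac1{R_j}\le2\sum_{x\in Q\in\cQ}w_Q .
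\]
The left side is infinite by \eqref{eq:dyadic}. Lemma \ref{lem:stop} now shows that $Z$ is flux-null.
\end{proof}

\section{The energy equality and the head-pressure bound: proof of Propositions \ref{prop:energy} and \ref{prop:head}}\label{sec:energy}

In both proofs we split a test function with the partition of Lemma \ref{lem:partition} and estimate each piece at its own scale.

\subsection{Vanishing of the energy defect}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Fix $\zeta\in C_c^\infty(G)$ and a compact $K\subset G$ with $\supp\zeta\subset\operatorname{int}K$. Constants may depend on $\zeta$.

\medskip
\noindent\textbf{Step 1. Cubes with $R_Q\le1$.}
Let $A$ be affine and solenoidal, and let $w=u-A$. For every constant $c$,
\begin{equation}\label{eq:defectA}
 \cD(\phi)=\int\Bigl(-|\nabla w|^2\phi+\frac{|w|^2}2(\Delta\phi+u\cdot\nabla\phi)
 +(p-c)\,w\cdot\nabla\phi-\phi\,w\cdot(u\cdot\nabla)A\Bigr).
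\end{equation}
To see this, first take any smooth pair $(u,p)$ with $\diver u=0$, and put $f=-\Delta u+\diver(u\otimes u)+\nabla p$. The two sides of \eqref{eq:defectA} equal $-\int f\cdot u\phi$ and $-\int f\cdot w\phi$. Their difference is therefore $-\langle f,A\phi\rangle$. This last identity is stable under local convergence in $H^1\times L^{3/2}$. By mollification it holds for our solution, for which $f=0$.

Let $R_Q\le1$ and $A=A_Qu$, and put $g_Q=r_Q^2|\nabla A|$. Rescale $B_Q$ to $B_1$. Then
\[
 -\Delta w+\diver F+\nabla p=0,\qquad F_{ij}=(u_i-A_i(0))u_j,\qquad
 \|F\|_{L^{3/2}(B_1)}\le C(b_Q+g_Q).
\]
Lemma \ref{lem:pressure} gives $c$ with $\|p-c\|_{L^{3/2}(B_{1/2})}\le C(b_Q+g_Q)$. Apply H\"older's inequality in \eqref{eq:defectA} and scale back. For $\phi_Q$ as in Lemma \ref{lem:partition} we obtain
\begin{equation}\label{eq:good}
 |\cD(\zeta\phi_Q)|\le C\int|\nabla u-\nabla A_Qu|^2\phi_Q+Cr_Q(b_Q^2+b_Qg_Q).
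\end{equation}

\medskip
\noindent\textbf{Step 2. Arbitrary cubes.}
In \eqref{eq:defect} we may subtract a constant from $H$. Lemma \ref{lem:flux} gives
\begin{equation}\label{eq:bad}
 |\cD(\zeta\phi_Q)|\le C\int|\nabla u|^2\phi_Q+Cr_Q(1+R_Q^3).
\end{equation}

\medskip
\noindent\textbf{Step 3. Summation.}
Let $0<\eps<1$. By \eqref{eq:dyadic}, each point of $\supp\zeta\setminus\Sigma$ lies in infinitely many cubes with $R_Q\le1$ and $B_Q\subset K$. Apply Lemmas \ref{lem:square} and \ref{lem:stop} with $w_Q=1$ and $e_Q=r_Qb_Q^2$. We obtain a disjoint covering $\cC_1$ of $\supp\zeta\setminus\Sigma$ by such cubes, with $\ell_Q<\eps$ and $\sum r_Qb_Q^2<\eps$. By hypothesis, $\Sigma$ has a covering $\cC_2$ with $\sum r_Q(1+R_Q^3)<\eps$.

Pass to finitely many distinct cubes of $\cC_1\cup\cC_2$ and use Lemma \ref{lem:partition}. Then $\cD(\zeta)=\sum_Q\cD(\zeta\phi_Q)$.

The cubes $\frac32Q$ with $Q\in\cC_2$ have total measure at most $C\eps$. Since $\sum\phi_Q\le1$, their contribution tends to zero with $\eps$, by \eqref{eq:bad}.

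For $\cC_1$, let $U=\1_K\nabla u$ and
\[
 \omega_\eps(y)=\sup_{0<r<3\eps}\fint_{B_r(y)}|U-U(y)| .
\]
We have $\omega_\eps\le\cM U+|U|$, and $\omega_\eps\to0$ at Lebesgue points. Hence $\omega_\eps\to0$ in $L^2$. Since $\nabla A_Qu=(U*\varrho_{\ell_Q})(x_Q)$,
\[
 |\nabla u-\nabla A_Qu|\le C\omega_\eps,\qquad |\nabla A_Qu|\le C\cM U\qquad\text{on }\tfrac32Q .
\]
The cubes of $\cC_1$ are disjoint, so $\sum r_Qg_Q^2\le C\|\cM U\|_{L^2}^2$. By \eqref{eq:good} and the Cauchy--Schwarz inequality, their contribution is at most
\[
 C\|\omega_\eps\|_{L^2}^2+C\eps+C\eps^{1/2}\|U\|_{L^2} .
\]
Letting $\eps\downarrow0$ gives $\cD(\zeta)=0$.
\end{proof}

\subsection{The maximum principle across the singular set}

\begin{proof}[Proof of Proposition \ref{prop:head}]
The set $S=\Sing(u)$ is relatively closed. Being flux-null, it has measure zero. Write $L\phi=\Delta\phi+u\cdot\nabla\phi$, and note that $\int L\phi=0$ for every $\phi\in C_c^\infty(G)$.

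\medskip
\noindent\textbf{Step 1. The renormalized inequality.}
Let $\beta$ be smooth, convex, nondecreasing and Lipschitz. We claim that
\begin{equation}\label{eq:renorm}
 \int\beta''(H)|\nabla H|^2\zeta\le\int\beta(H)L\zeta
 \qquad\text{for all }0\le\zeta\in C_c^\infty(G).
\end{equation}
If $\supp\zeta$ does not meet $S$, this follows from \eqref{eq:head} and the chain rule.

In general, cover $S\cap\supp\zeta$ by cubes with $\sum r_Q(1+R_Q^3)<\eps$. Let $\chi=\sum\phi_Q$ be given by Lemma \ref{lem:partition}. The function $\zeta(1-\chi)$ is nonnegative and is supported away from $S$. With $c_Q$ the constant of Lemma \ref{lem:flux} for $B_Q$, we get
\begin{align*}
 \int\beta''(H)|\nabla H|^2\zeta(1-\chi)
 &\le\int\beta(H)L\zeta-\sum_Q\int\bigl(\beta(H)-\beta(c_Q)\bigr)L(\zeta\phi_Q)\\
 &\le\int\beta(H)L\zeta+C_\zeta\|\beta'\|_\infty\,\eps .
\end{align*}
As $\eps\downarrow0$, $\chi\to0$ in measure. Fatou's lemma proves \eqref{eq:renorm}.

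\medskip
\noindent\textbf{Step 2. Moser iteration.}
By scaling it suffices to prove \eqref{eq:moser}. Let $s\ge10/9$. Choose $\beta_m$ vanishing on $(-\infty,0]$ such that
\[
 0\le\beta_m''\in C_c^\infty(0,\infty),\qquad \beta_m''(t)\uparrow s(s-1)t^{s-2}\quad(t>0).
\]
Then $0\le\beta_m\le t_+^s$. The Lipschitz functions $\gamma_m(t)=\int_0^t\sqrt{\beta_m''}$ increase to $c_st_+^{s/2}$, where $c_s^2=4(s-1)/s\in[2/5,4]$. Since $H\in W^{1,5/4}_{\rm loc}$, the chain rule gives $|\nabla\gamma_m(H)|^2=\beta_m''(H)|\nabla H|^2$.

Let $1/2\le\rho'<\rho\le1$, and let $\psi$ be a standard cutoff between $B_{\rho'}$ and $B_\rho$. Put $\Lambda=1+\|u\|_{L^3(B_1)}$. Inequality \eqref{eq:renorm} with $\zeta=\psi^2$ gives
\[
 \int\bigl|\nabla\bigl(\psi\gamma_m(H)\bigr)\bigr|^2
 \le\frac C{(\rho-\rho')^2}\int_{B_\rho}H_+^s(1+|u|)
 \le\frac{C\Lambda}{(\rho-\rho')^2}\|H_+\|_{L^{3s/2}(B_\rho)}^s .
\]
By the embedding $H^1\subset L^{10/3}$ and monotone convergence,
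\[
 \|H_+\|_{L^{5s/3}(B_{\rho'})}\le\Bigl(\frac{C\Lambda}{(\rho-\rho')^2}\Bigr)^{1/s}\|H_+\|_{L^{3s/2}(B_\rho)} .
\]
Iterate with $s_j=(10/9)^j$ and $\rho_j=\frac12+2^{-j}$ for $j\ge1$. Since $3s_1/2=5/3$ and $\sum1/s_j=9$, we obtain \eqref{eq:moser}.
\end{proof}

\section{Solutions with head pressure bounded above: proof of Proposition \ref{prop:smooth}}\label{sec:smooth}

Here $n\ge5$ and $H\le0$. Locally this sign can be arranged by subtracting a constant from $p$.

\subsection{The radial monotonicity formula}

The computation below is the weighted pressure identity of \cite{FR94a,St95}; compare \cite[Lemma 3.1]{CWWYY}. Fix a center $x$, and split $u$ into its radial component $u_r$ and its tangential part $u_\tau$. Let $F$, $T$, $P$ and $h$ be the averages over $\partial B_r(x)$ of $u_r^2$, $|u_\tau|^2$, $p$ and $|H|$. Put
\[
 Y=-(F+P)=h+\tfrac12(T-F).
\]
Test \eqref{eq:NS} with the gradient of a radial function $\psi$, where $\psi'$ is supported in an annulus. The viscous term vanishes because $\diver u=0$. What remains is
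\[
 \int r^{n-1}\Bigl[(F+P)\psi''+\bigl(T+(n-1)P\bigr)\frac{\psi'}r\Bigr]dr=0 .
\]
Thus $Y$ is locally absolutely continuous, and $rY'=(n-1)F-T$. For every real $a$ it follows that
\begin{equation}\label{eq:Y}
 (r^{2a}Y)'=r^{2a-1}\bigl[2ah+(n-1-a)F+(a-1)T\bigr].
\end{equation}
This uses the equation only in the punctured ball.

Suppose now that $(u,p)$ is a weak solution in the full ball, and take $a=n/2$. The derivative of $r^nY$ is integrable near $0$, so $r^nY$ has a limit there. The limit is zero because $r^{n-1}Y$ is integrable. Hence $|\mathbb S^{n-1}|\,r^2Y(r)$ equals
\[
 N(x,r):=r^{2-n}\int_{B_r(x)}\Bigl(n|H|+\frac{n-2}2|u|^2\Bigr).
\]
Taking $a=1$, we see that $N(x,\cdot)$ is nondecreasing and that
\begin{equation}\label{eq:mono}
 2\int_{B_r(x)}\frac{|H(y)|}{|y-x|^{n-2}}\,dy\le N(x,r).
\end{equation}
If $B_{2r}(x)\Subset G$, monotonicity also gives
\begin{equation}\label{eq:uniform}
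 N(y,\rho)\le N(y,r)\le2^{n-2}N(x,2r)\qquad\text{whenever }B_\rho(y)\subset B_r(x).
\end{equation}

\subsection{Decay estimates}

Define the dimensionless quantities
\[
 \Phi(x,r)=r^{4-n}\int_{B_r(x)}\bigl(|\nabla u|^2+r^{-2}|u|^2\bigr),\qquad
 \eta(x,r)=r^{2-n}\int_{B_r(x)}|H| .
\]

\begin{Lem}\label{lem:decay}
Let $(u,p)$ be a weak solution with $H\le0$ near $\overline{B_r(x)}$. Suppose that $N(y,\rho)\le M$ whenever $B_\rho(y)\subset B_r(x)$. Then for $0<\theta\le1/16$ and $\delta>0$,
\begin{align}
 \Phi(x,\theta r)&\le C(\theta^2+\theta^{2-n}M)\,\Phi(x,r),\label{eq:dec1}\\
 \Phi(x,\theta r)&\le C\theta^2\Phi(x,r)+C_\theta(1+M)\,\eta(x,r),\label{eq:dec2}\\
 \Phi(x,r/16)&\le\delta\,\Phi(x,r)+C_{\delta,M}.\label{eq:dec3}
\end{align}
\end{Lem}

\begin{proof}
Rescale to $B_1$, and write $\Phi=\Phi(0,1)$ and $\eta=\eta(0,1)\le M$.

\medskip
\noindent\textbf{Step 1. An $L^4$ bound.}
We use Hedberg's argument \cite{He}. Let $g=\cM(\1_{B_1}|\nabla u|)$. Poincar\'e's inequality on dyadic balls gives, for almost every $y\in B_{1/2}$ and all $\rho\le1/2$,
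\begin{equation}\label{eq:hedberg}
 |u(y)|\le C\rho\,g(y)+\fint_{B_\rho(y)}|u| .
\end{equation}
The average is at most $CM^{1/2}/\rho$. If $g(y)\ge4M^{1/2}$, take $\rho^2=M^{1/2}/g(y)$. Otherwise take $\rho=1/2$ and use $\|u\|_{L^2(B_1)}^2\le CM$. In both cases $|u|^4\le CM(g^2+\|u\|_{L^2(B_1)}^2)$. Hence
\begin{equation}\label{eq:L4}
 \int_{B_{1/2}}|u|^4\le CM\Phi .
\end{equation}

\medskip
\noindent\textbf{Step 2. Comparison with a Stokes flow.}
Let $v$ solve the homogeneous Stokes system in $B_{1/2}$ with the same trace as $u$. Testing with $u-v$ gives $\|u-v\|_{H^1(B_{1/2})}^2\le CM\Phi$. Interior estimates give $|v|^2+|\nabla v|^2\le C\Phi$ on $B_{1/16}$. Together they prove \eqref{eq:dec1}.

\medskip
\noindent\textbf{Step 3. Comparison with a harmonic field.}
Put $X=(M\Phi)^{1/2}+\eta$. By \eqref{eq:L4} and Lemma \ref{lem:pressure},
\[
 \|u\|_{L^4(B_{1/4})}^2+\|H\|_{L^2(B_{1/4})}\le CX .
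\]
Thus $u\phi$ is an admissible test field for $\phi\in C_c^\infty(B_{1/4})$, and the local energy equality holds there. Combining it with $-\Delta p=\partial_iu_j\partial_ju_i$, we get
\[
 \int|\Omega|^2\phi=\int H(\Delta\phi+u\cdot\nabla\phi).
\]
On $B_{1/4}$ we have $\|Hu\|_{L^1}\le\|H\|_{L^1}^{1/2}\|H\|_{L^2}^{1/2}\|u\|_{L^4}$. So for every $\sigma>0$,
\begin{equation}\label{eq:enstrophy}
 \int_{B_{1/8}}|\Omega|^2\le C\eta+C\eta^{1/2}X\le\sigma\Phi+C_\sigma(1+M)\eta .
\end{equation}

Now let $v$ be harmonic in $B_{1/8}$ with the same trace as $u$. Since $\Delta u_j=\partial_i\Omega_{ij}$, we have $\|u-v\|_{H^1(B_{1/8})}\le C\|\Omega\|_{L^2(B_{1/8})}$. On $B_{1/16}$ we have $|v|+|\nabla v|\le C\|v\|_{L^2(B_{1/8})}$. Therefore
\[
 \Phi(0,\theta)\le C\theta^2\int_{B_1}|u|^2+C\theta^{2-n}\int_{B_{1/8}}|\Omega|^2 .
\]
Inserting \eqref{eq:enstrophy} with $\sigma=\theta^n$ gives \eqref{eq:dec2}. For \eqref{eq:dec3}, take $\theta=1/16$, choose $\sigma$ small, and use $\int_{B_1}|u|^2\le CM$.
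\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Fix $x$ and arrange that $H\le0$ nearby. By \eqref{eq:uniform}, Lemma \ref{lem:decay} applies at all small radii with a single $M$. By \eqref{eq:mono}, $\eta(x,r)\to0$ as $r\downarrow0$. Iterating \eqref{eq:dec2} with $C\theta^2\le1/2$ gives $\Phi(x,r)\to0$, and hence $N(x,r)\to0$. By \eqref{eq:uniform} again, $M$ can be made as small as we wish by decreasing $r$.

Choose $\theta$ with $2C\theta^2\le\theta^{2-2/n}$, where $C$ is the constant in \eqref{eq:dec1}. Then choose $r$ so that $M\le\theta^n$. Iterating \eqref{eq:dec1} gives $\Phi(y,\rho)\le C'\rho^{2-2/n}$ for $y\in B_{r/2}(x)$ and $\rho\le r/2$. In particular $\fint_{B_\rho(y)}|u|\le C'\rho^{-1/n}$.

Use \eqref{eq:hedberg} with $g=\cM(\1_{B_r(x)}|\nabla u|)$ and $\rho=\frac r2(1+g(y))^{-n/(n+1)}$. This gives $|u|\le C'(1+g)^{1/(n+1)}$, so $u\in L^{2n+2}(B_{r/2}(x))$. Since $2n+2>n$, the standard bootstrap for the Stokes system gives smoothness near $x$.
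\end{proof}

\section{The five-dimensional regularity criteria: proof of Theorems \ref{thm:main} and \ref{thm:thin}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
If $\cT$ is flux-null, then so is $\Sigma$, by Proposition \ref{prop:null}. Proposition \ref{prop:energy} shows that the solution is suitable. Proposition \ref{prop:eps} then gives $\Sing(u)\subset\Sigma$, so the singular set is flux-null. By Proposition \ref{prop:head}, $H$ is locally bounded above. By Proposition \ref{prop:smooth}, the solution is smooth.

In case (i) each point of $\cT$ is flux-null, and hence so is $\cT$. In case (ii), $\cT$ is the union over $m\in\mathbb N$ of the sets
\[
 Z_m=\bigl\{x\in\cT:\ B_{1/m}(x)\Subset G,\ \ rC_5(x,r)\le mr^d\text{ for }r\le1/m\bigr\}.
\]
Since $\mathcal H^d(Z_m)=0$, we can cover $Z_m$ by balls $B_{r_i/2}(x_i)$ with $x_i\in Z_m$, $r_i\le1/m$ and $\sum r_i^d$ arbitrarily small. The sum in \eqref{eq:fluxnull} is at most $(1+m)\sum r_i^d$.
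\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At a regular point $\Rey(x,r)\to0$, so $\cT\subset\Sing(u)$. Theorem \ref{thm:thin}, applied in $G\setminus\overline{\cT}$, shows that $u$ is smooth there. This proves the first assertion.

It remains to check that each of \eqref{eq:condC} and \eqref{eq:condE} implies $x\notin\cT$. Under \eqref{eq:condC}, $\Rey(x,\cdot)$ is uniformly bounded on infinitely many disjoint intervals $[r_i/2,r_i]$. Hence the integral defining $\cT$ diverges.

Assume \eqref{eq:condE}, and let $m(r)=\fint_{B_r(x)}u$. The Poincar\'e and Sobolev inequalities give
\[
 |m(r)-m(2r)|\le Cr^{-1}E_5(x,2r)^{1/2},\qquad
 \Rey(x,r)\le Cr|m(r)|+CE_5(x,r)^{1/2}.
\]
Summing the first inequality over dyadic radii gives $r|m(r)|=O(|\log r|)$. Thus $\Rey(x,r)=O(|\log r|)$, and the integral again diverges.
\end{proof}

\section{Isolated singularities: proof of Theorem \ref{thm:isolated}}

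No integrability at the origin is assumed here. We reduce (i) to (ii), and then derive membership in $H^1$ from \eqref{eq:Y}.

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
\textbf{Step 1. Condition (i) implies condition (ii).}
Let $A_r=B_{2r}\setminus B_r$. Throughout this step, $r\downarrow0$ along a sequence on which $\delta_r=r^{-1}\int_{A_r}|u|^3\to0$. Some $s\in(r,2r)$ satisfies $\fint_{\partial B_s}|u|^3\le C\delta_rs^{1-n}$. This gives the limit condition in (ii). It also shows that the flux of $u$ through spheres, which is independent of the radius, is zero.

Fix $k>\max_{\partial B_{1/2}}H$. Choose a smooth $\beta$ with $\beta=0$ on $(-\infty,k]$, $\beta''>0$ on $(k,\infty)$ and $\beta'\le1$. Let $\chi$ be a standard radial cutoff that vanishes on $B_{5r/4}$ and equals one outside $B_{7r/4}$. The function $\Delta\chi+u\cdot\nabla\chi$ has integral zero. So \eqref{eq:head} gives, for every constant $c$,
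\[
 \int_{B_{1/2}}\beta''(H)|\nabla H|^2\chi\le\int\bigl(\beta(H)-\beta(c)\bigr)(\Delta\chi+u\cdot\nabla\chi).
\]
Choose $c$ by Lemma \ref{lem:pressure} on the annulus. As in Lemma \ref{lem:flux}, the right side is at most
\[
 Cr^{n-4}\Bigl(1+r^{3-n}\int_{A_r}|u|^3\Bigr)=C(r^{n-4}+\delta_r)\longrightarrow0 .
\]
Hence $(H-k)_+$ has zero gradient in the connected set $B_{1/2}\setminus\{0\}$. It vanishes near $\partial B_{1/2}$, so $H\le k$.

\medskip
\noindent\textbf{Step 2. A Morrey bound at the origin.}
Assume (ii), and normalize $p$ so that $H\le0$ in $B_{1/2}\setminus\{0\}$. By \eqref{eq:Y} with $a=n-1$, the function $r^{2n-2}Y$ is nondecreasing. Since $Y\ge-F/2$, condition (ii) forces $Y\ge0$. The choice $a=1$ then gives $0\le r^2Y\le C$ for $r\le1/2$. Integrating \eqref{eq:Y} with $a=n/2$, we obtain
\begin{equation}\label{eq:centered}
 \int_{B_r}\bigl(|u|^2+|p|\bigr)\le Cr^{n-2}\qquad(r\le1/2).
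\end{equation}

\medskip
\noindent\textbf{Step 3. Extension as a weak solution.}
Let $0<|x|<1/4$ and $B=B_{|x|/4}(x)$. By \eqref{eq:uniform} and \eqref{eq:centered}, $N\le M$ on all balls contained in $B$, with $M$ independent of $x$. We use the absorption argument of Simon \cite{Si}. The number
\[
 \Theta=\sup\{\Phi(y,\rho):\ B_{2\rho}(y)\subset B\}
\]
is finite because $u$ is smooth on $\overline B$. Cover such a ball $B_\rho(y)$ by a bounded number of balls $B_{\rho/32}(y_i)$ with $y_i\in B_\rho(y)$. Applying \eqref{eq:dec3} on each $B_{\rho/2}(y_i)$ gives $\Theta\le C\delta\Theta+C_{\delta,M}$. For small $\delta$ this bounds $\Theta$ independently of $x$.

It follows that $\int_{A_r}|\nabla u|^2\le Cr^{n-4}$ for small $r$. Since $n\ge5$, summation gives $\int_{B_r}|\nabla u|^2\le Cr^{n-4}$. Cutting a test function off at distance $r$ from the origin now causes errors of size at most
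\[
 Cr^{-1}\int_{B_{2r}}\bigl(|u|+|\nabla u|+|u|^2+|p|\bigr)\le Cr^{n-3}.
\]
Thus $u\in H^1_{\rm loc}(B_1)$, and $(u,p)$ is a weak solution in $B_1$. Proposition \ref{prop:smooth} completes the proof.
\end{proof}

\section{Supercritical rigidity: proof of Theorem \ref{thm:rigidity}}\label{sec:rigidity}

We show that $H\le0$, and then that $N(0,r)$ cannot be $o(\log r)$ unless $u=0$. All balls in this section are centered at the origin.

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
By Theorem \ref{thm:isolated}, the solution is smooth in $\R^5$.

\medskip
\noindent\textbf{Step 1. The sign of the head pressure.}
Lemma \ref{lem:pressure} gives constants $c_r$ with
\[
 \fint_{B_r}|p-c_r|\le Cr^{-2}\bigl(1+\Rey(0,2r)^2\bigr)=o(r^{-2}\log r)\qquad(r\to\infty).
\]
Hence $|c_{2r}-c_r|=o(r^{-2}\log r)$, and $c_{2^j}$ converges. Subtract the limit from $p$. Then
\begin{equation}\label{eq:sublog}
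 r^{-3}\int_{B_r}\bigl(|u|^2+|H|\bigr)=o(\log r).
\end{equation}
The energy equality and Lemma \ref{lem:flux} give $\Phi(0,r)=O((\log r)^{3/2})$. By the Sobolev inequality and Lemma \ref{lem:pressure}, the same bound holds for $r^2(\fint_{B_r}|H|^{5/3})^{3/5}$. The rescaled estimate \eqref{eq:moser} yields $\sup_{B_{r/2}}H\le Cr^{-2}(\log r)^6$. Thus $H\le0$ in $\R^5$.

\medskip
\noindent\textbf{Step 2. Logarithmic growth of $N$.}
Fix $\theta$ such that $C\theta^2\le1/2$ in \eqref{eq:dec2}. Let $\Phi_j$, $N_j$ and $\eta_j$ denote the values at radius $\theta^{-j}$. By \eqref{eq:sublog}, $N_j=o(j)$.

Suppose $u\not\equiv0$. Then $N_j$ is bounded below by a positive constant for large $j$. For such $j$, \eqref{eq:uniform} and \eqref{eq:dec2} give
\[
 \Phi_j\le\tfrac12\Phi_{j+1}+CN_{j+2}\,\eta_{j+1},
\]
where $C$ may now depend on the solution. Iterate this inequality, using $\Phi_j=O(j^{3/2})$. Since $N_j\le C(\Phi_j+\eta_j)$, we find
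\[
 N_j\le C\sum_{i\ge0}2^{-i}N_{j+i+1}\,\eta_{j+i}.
\]
By \eqref{eq:mono}, $\sum_{j\le k}\eta_j\le CN_k$. Summing over $J\le j\le2J$ and using the monotonicity of $N$ gives
\[
 JN_J\le C\sum_{i\ge0}2^{-i}N_{2J+i+1}^2 .
\]
Since $N_k/k\to0$, there are arbitrarily large $J$ such that $N_k/k\le N_J/J$ for all $k\ge J$. For these $J$ we have $N_{2J+i+1}\le(3+i)N_J$, and therefore $J\le CN_J$. This contradicts $N_J=o(J)$. Hence $u=0$, and $\nabla p=0$ follows from \eqref{eq:NS}.
\end{proof}

\appendix
\section{Interior pressure estimates}

The following estimates are standard.

\begin{Lem}\label{lem:pressure}
Let $D'\Subset D\subset\R^n$ be balls or annuli, and let $1<s<\infty$. Suppose that $v,q\in L^1(D)$ and $F\in L^s(D)$ satisfy $-\Delta v+\diver F+\nabla q=0$ and $\diver v=0$ in $D$. Then
\begin{align*}
 \inf_c\|q-c\|_{L^s(D')}&\le C\bigl(\|v\|_{L^1(D)}+\|F\|_{L^s(D)}\bigr),\\
 \|q\|_{L^s(D')}&\le C\bigl(\|q\|_{L^1(D)}+\|F\|_{L^s(D)}\bigr).
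\end{align*}
If $F\in W^{1,s}_{\rm loc}(D)$, then $q\in W^{1,s}_{\rm loc}(D)$. In particular, $p,H\in W^{1,5/4}_{\rm loc}$ for every weak solution in dimension five.
\end{Lem}

\begin{proof}
Let $q_1=\partial_i\partial_j(-\Delta)^{-1}(\1_DF_{ij})$. The Calder\'on--Zygmund inequality gives $\|q_1\|_{L^s}\le C\|F\|_{L^s(D)}$. The function $q_2=q-q_1$ is harmonic in $D$, and the second estimate follows from the mean value property.

For the first estimate, convolve the identity $\nabla q_2=\Delta v-\diver F-\nabla q_1$ with a fixed radial mollifier of small support. The left side is unchanged on $D'$, so
\[
 \|\nabla q_2\|_{L^\infty(D')}\le C\bigl(\|v\|_{L^1(D)}+\|F\|_{L^s(D)}\bigr).
\]
Since $D'$ is a ball or an annulus, this bounds the oscillation of $q_2$ on $D'$.

For the Sobolev regularity, replace $\1_D$ by a smooth cutoff. In dimension five, $u\in H^1_{\rm loc}\subset L^{10/3}_{\rm loc}$ gives $u\otimes u\in W^{1,5/4}_{\rm loc}$.
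\end{proof}

\end{document}
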